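\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\begin{document}

\begin{center}{\bf\large Persistence Probabilities for the Airy Processes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
The persistence probability of a stationary process is the probability that it stays below a level $c$ throughout an interval of length $L$. For the Airy$_1$ process its asymptotics as $L\to\infty$ are known when $c\ge3/2$. We find the asymptotics for both the Airy$_1$ and the Airy$_2$ process at every real level. For Airy$_1$ the rate of decay is the analytic continuation of the known one, as Ferrari and Liu predicted. For Airy$_2$ the decay is not purely exponential: there is also a power of $L$, whose exponent varies with $c$.

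\begin{center}{\bf I. Introduction}\end{center}

The Airy$_2$ process ${\cal A}_2$ of Pr\"ahofer and Spohn \cite{PS} and the Airy$_1$ process ${\cal A}_1$ of Sasamoto \cite{Sa} describe the fluctuations of curved and of flat interfaces in the KPZ universality class. Their one-point distributions are $F_{\rm GUE}(c)$ and $F_{\rm GOE}(2c)$. The spatial persistence problem asks for the behavior, as $L\to\infty$, of
\[P_j(L,c)={\rm Pr}\,\big({\cal A}_j(\tau)\le c\ \ {\rm for\ all}\ \ 0\le\tau\le L\big).\]
Takeuchi and Sano \cite{TS} measured these probabilities in turbulent liquid crystals, with $c$ the mean of the process, and fitted them by exponentials. Ferrari and Frings \cite{FF} obtained Fredholm determinants for them from the continuum statistics of \cite{CQR,QR}, and evaluated $P_1$ numerically. The best result we know of is that of Ferrari and Liu \cite{FL}, who proved that for $c\ge3/2$ the exponential rate of $P_1$ is
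\begin{equation}-2\sum_{n\ge1}n^{-5/3}\,\Ai'(2n^{2/3}c).\label{FL}\end{equation}
This series is analytic only for $c>0$. They found numerically that its analytic continuation gives the rate at negative levels, which is where the mean lies. For $P_2$ we know of no level at which the asymptotics have been established. For finitely many nonintersecting paths Gauti\'e, Le Doussal, Majumdar and Schehr \cite{GLMS} expressed the rate through the ground state energy of fermions next to a wall, and our rate for $P_2$ is the edge analogue of theirs. The different regime in which $c$ grows with $L$ is studied for ${\cal A}_1$ in \cite{CP}.

Here we solve the problem for both processes and all $c$. The method comes from the derivation by Tracy and Widom \cite{TW} of differential equations for the finite-dimensional distributions of ${\cal A}_2$. They used the fact that the Airy operator commutes with the extended kernel, so that its commutator with the cut-off kernel consists of boundary terms, and they recovered the determinant from the resolvent at the cut-offs. The number of their boundary terms grows with the number of times. We shall see that for a whole interval of times at one level only two remain. This leads to a $2\times2$ problem which can be solved for large $L$.

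\begin{center}{\bf II. Statement}\end{center}

The result for ${\cal A}_2$ involves the modulus and phase of the Airy functions,
\[M=\sqrt{\Ai^2+\Bi^2},\qquad \theta(u)=\frac1{\pi^2}\int_u^\infty\frac{dw}{M(w)^2},\qquad
\Bi\pm i\,\Ai=M\,e^{\pm i\pi\theta}.\]
With $G$ the Barnes $G$-function, set $\kappa_2(c)=\int_c^\infty\theta(u)\,du$ and
\[C_2(c)=\frac{G(1+\theta(c))^2}{(2\pi)^{\theta(c)}}\,
\exp\left\{2\int_c^\infty\theta(u)\Big[\frac{M'(u)}{M(u)}-\int_0^\infty\theta''(u+t)\log t\,dt\Big]du\right\}.\]

\noindent{\bf Theorem 1.} {\it As $L\to\infty$, uniformly for $c$ bounded below,}
\[P_2(L,c)=C_2(c)\,L^{-\theta(c)^2}\,e^{-\kappa_2(c)L}\,\big(1+O(L^{-1}\log^3L)\big).\]

For example, at $c=0$ the power is $L^{-1/36}$. A power whose exponent is the square of a phase shift is familiar in physics from the X-ray edge problem \cite{ND}.

For ${\cal A}_1$ we denote by $y_s=y_s(c)$, for $s>0$, the positive root of $y^3+6cy=6\pi s$, and define
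\begin{equation}\kappa_1(c)=\lim_{n\to\infty}\Big\{\frac{y_{n+1/2}^5}{10\pi}+\frac{c\,y_{n+1/2}^3}{3\pi}-\sum_{k=1}^ny_k^2\Big\}.\label{k1}\end{equation}
The increments of this sequence are $\int_{n-1/2}^{n+1/2}(y_s^2-y_n^2)\,ds=O(n^{-4/3})$, uniformly for bounded complex $c$. So the limit exists and is real-analytic on the whole line.

\medskip
\noindent{\bf Theorem 2.} {\it There is a positive real-analytic function $C_1$ on $\mathbb R$ such that, for every real $c$ and every $\varepsilon<6\pi/y_1(c)$,}
\[P_1(L,c)=C_1(c)\,e^{-\kappa_1(c)L}\,\big(1+O(e^{-\varepsilon L})\big).\]

To identify $C_1$ let $\gamma$ be the line $\re u=1$, oriented upward, and put
\[\rho(u)=e^{\sqrt u\,(u-6c)/3},\qquad \ell=\log(1-\rho),\qquad
\hat\ell(t)=\frac1{2\pi i}\int_\gamma\ell(u)\,e^{tu}\,du.\]
We shall see that for $c\ge1$
\begin{equation}\kappa_1(c)=-\hat\ell(0),\qquad
\log C_1(c)=\int_0^\infty\hat\ell(-t)\,\Big(\frac12+t\,\hat\ell(t)\Big)\,dt.\label{C1}\end{equation}
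By analyticity this determines $C_1$ everywhere. Expanding the logarithm in $-\hat\ell(0)$ gives the series (\ref{FL}), so (\ref{k1}) is its analytic continuation.

At the means, $c\approx-0.60$ and $c\approx-1.77$, the formulas give $\kappa_1\approx2.9$, in agreement with the numerical value in \cite{FF}, and $\kappa_2\approx0.85$, $\theta^2\approx0.54$. The probability of staying {\it above} a level is not a gap probability, and we say nothing about it.

\begin{center}{\bf III. Proof}\end{center}

The first two steps apply to both processes. The third proves Theorem 1 and the last two prove Theorem 2. We write $D=d/dx$, $\sigma_3={\rm diag}\,(1,-1)$ and $(f,g)=\int fg$. The $+$ side of an oriented contour is on its left.

\step{1. The commutator.}
Let $H=-D^2+x$ when $j=2$ and $H=-D^2$ when $j=1$. Let $\Theta_c$ be the operator taking initial data to the solution at time $L$ of $\partial_tf+Hf=0$ for $x<c$, with $f=0$ for $x\ge c$. The continuum statistics formulas of Corwin, Quastel and Remenik \cite{CQR} and of Quastel and Remenik \cite{QR} say, for a constant barrier, that
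\[P_j(L,c)=\det\big(I-(e^{-LH}-\Theta_c)\,E_j\big)_{L^2(\mathbb R)},\]
where
\[E_2(x,y)=\int_0^\infty e^{-Lv}\Ai(x+v)\,\Ai(y+v)\,dv,\qquad
E_1(x,y)=\frac1{2\pi i}\int e^{z^3/3-Lz^2-z(x+y)}\,dz.\]
The last integral may be taken over $\re z=3L+1$, and the determinants are given by their Fredholm series.\footnote{In those papers $E_2$ and $E_1$ are written $e^{LH}K_{\Ai}$ and $e^{-L\Delta}B_0$, where $K_{\Ai}$ is the Airy kernel and $B_0(x,y)=\Ai(x+y)$.}

We translate the wall to the origin and write $\Theta=\Theta_0$ and $\Pi=e^{-LH}-\Theta$. The operator in the determinant becomes $\Pi$ times the operator with kernel $\int_\Sigma e_v(x)\,e_v(y)\,\mu(v)\,dv$, where
\[\begin{array}{llll}
j=2:&e_u(x)=\Ai(x+u),&\mu(u)=e^{-Lu},&\Sigma=(c,\infty),\\[1ex]
j=1:&e_u(x)=e^{-x\sqrt u},&\mu(u)=\dfrac{\rho(u)\,e^{-Lu}}{4\pi i\sqrt u},&\Sigma=\{\re\sqrt u=3L+1\}.
\end{array}\]
In both cases $He_u=-u\,e_u$.

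By the Feynman--Kac formula $\Pi(x,y)$ is an integral over the Brownian bridges from $x$ to $y$ which meet $[0,\infty)$. These have probability $e^{-x_-y_-/L}$, where $x_-=\max(-x,0)$. The Schwarz inequality gives
\[0\le\Pi(x,y)\le C_L\exp\Big\{-\frac{(x-y)^2}{4L}-\frac{x_-y_-}{2L}-(j-1)\,\frac{L(x+y)}2\Big\}.\]
So $\Pi(x,y)\,e_u(x)\,e_v(y)$ has an exponentially decreasing majorant independent of $u,v\in\Sigma$. Since $\mu$ is integrable we may apply the Cauchy--Binet formula to each term of the Fredholm series, and find that $P_j=\det(I-K)$, where $K$ acts on $\Sigma$ and has kernel
\[K(u,v)=(e_u,\Pi\,e_v)\,\mu(v).\]
In particular $|K(u,v)|\le C_L|\mu(v)|$. This gives $1-P_2(1,c)=O(e^{-c})$ as $c\to\infty$, and then by stationarity
\begin{equation}1-P_2(L,c)=O(L\,e^{-c})\qquad(L\ge1,\ c\ge0).\label{tail}\end{equation}

Now $H$ commutes with $e^{-LH}$. The kernel $\Theta(x,y)$ is symmetric and smooth on the closed quadrant $x,y\le0$, it vanishes on the boundary and outside, and $H_x\Theta=-\partial_L\Theta=H_y\Theta$ inside. So the only contributions to $[H,\Pi]$ come from the jumps of the normal derivatives of $\Theta$. With $b(y)=-\partial_x\Theta(0-,y)$ they are
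\begin{equation}[H,\Pi](x,y)=\delta(x)\,b(y)-b(x)\,\delta(y).\label{com}\end{equation}
The function $b$ is supported on $y\le0$. It has Gaussian decay, by the bound $0\le\Theta(x,y)\le e^{-LH}(x,y)$ and the boundary gradient estimate for parabolic equations. We pair (\ref{com}) with $e_u(x)\,e_v(y)$, which our bounds permit, and obtain
\begin{equation}K(u,v)=\frac{B(u)A(v)-A(u)B(v)}{u-v}\,\mu(v),\qquad A(u)=e_u(0),\quad B(u)=(b,e_u).\label{K}\end{equation}

To compute $B$ we use two other solutions of $(H+u)f=0$ on $x\le0$. The first, $\varphi_u$, has $\varphi_u(0)=0$ and $\varphi_u'(0)=-1$. The second, $\psi_u$, is defined for nonreal $u$, is square integrable, and has $\psi_u(0)=1$. Thus $\psi_u(x)=e^{x\sqrt u}$ when $j=1$, and
\[\psi_u(x)=\frac{(\Bi\mp i\Ai)(x+u)}{(\Bi\mp i\Ai)(u)}\qquad(\pm\im u>0)\]
when $j=2$. Integration by parts shows that $\partial_L\,\Theta\varphi_u=u\,\Theta\varphi_u$, so that $\Theta\varphi_u=e^{Lu}\varphi_u$. Differentiating this at the origin gives $(b,\varphi_u)=e^{Lu}$.

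By Weyl--Titchmarsh theory \cite[Ch.~9]{Te} the map $f\mapsto(f,\varphi_w)$ is unitary from $L^2(-\infty,0)$ onto $L^2(dm)$, where $dm=\pi^{-1}\,\im\psi'_{w+i0}(0)\,dw$, and it takes $\psi_u$ to $(u-w)^{-1}$. Hence
\[W(u):=(b,\psi_u)=\int\frac{e^{Lw}}{u-w}\,dm(w).\]
Here $dm=dw/(\pi^2M^2)$ on $\mathbb R$ when $j=2$, and $dm=\pi^{-1}\sqrt{|w|}\,dw$ on $w<0$ when $j=1$. Comparing Cauchy data at the origin gives $e_u=A\,\psi_u+(A\,\psi_u'(0)-e_u'(0))\,\varphi_u$. Since $\Ai\,\Bi'-\Ai'\,\Bi=1/\pi$, we conclude that
\begin{align}
j=2:&\qquad A=\Ai,\quad B=\Ai\cdot W_\pm+\frac{e^{Lu\pm i\pi\theta}}{\pi M}\quad(u\in\mathbb R),\label{B2}\\
j=1:&\qquad A=1,\quad\ \, B=W+2\sqrt u\,e^{Lu}.\label{B1}
\end{align}

When $j=1$ we now replace $\Sigma$ by the line $\gamma$ in each term of the Fredholm series. This is allowed because between the two contours the quotient in (\ref{K}) grows at most polynomially, while $|\rho\,e^{-Lu}|\le Ce^{-Ly^2+C|y|}$ with $y=\im\sqrt u$. It follows that $P_1$ and $\partial_LP_1$ are entire functions of $c$. Moreover $P_1>0$ for real $c$, since by monotonicity a zero would make it vanish on a half-line.

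\step{2. The resolvent.}
The kernel (\ref{K}) is integrable, and we recall the standard consequences \cite{IIKS,D2}. Suppose $\det(I-K)\ne0$, and put
\[f=\binom AB,\quad g=\mu\binom{-B}{A},\quad Q=(I-K)^{-1}f,\quad Y(z)=I+\int_\Sigma\frac{Q(v)\,g(v)^t}{z-v}\,dv.\]
Then $\det Y=1$, the singularity of $Y$ at an endpoint of $\Sigma$ is at most logarithmic, and on $\Sigma$ we have $Q=Y_\pm f$ and $Y_+=Y_-(I-2\pi i\,fg^t)$. The kernel of $R=K(I-K)^{-1}$ is given by (\ref{K}) with $Q_1,Q_2$ in place of $A,B$. Thus
\begin{equation}R(u,u)=\mu(u)\,\det\big(Q(u),Q'(u)\big).\label{R}\end{equation}
We remove the Cauchy integral $W$ from the jump by passing to
\begin{equation}X=Y\mat10W1,\label{X}\end{equation}
a device used for time-dependent sine kernels \cite{Ko}.

We shall also use the small norm theorem \cite[Ch.~7]{D1}. Suppose $S$ tends to $I$ at infinity and its jump, on a fixed contour made of finitely many arcs and rays, is $I+O(\epsilon)$ in $L^1\cap L^\infty$. Then as $\epsilon\to0$ we have $S=I+O(\epsilon)$ and $S'=O(\epsilon)$ at any fixed distance from the contour.

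\step{3. The Airy$_2$ process.}
Here $c$ enters only as the endpoint of $\Sigma$, so as in \cite{TW}
\[\partial_c\log P_2=R(c,c).\]
We estimate this for $c_0\le c\le2\log L$, with $c_0$ fixed, assuming for the moment that $P_2(L,c)>0$.

Put $\zeta=L(z-c)$ and $\omega(z)=\pi M(z)^2e^{-Lc}$. By (\ref{B2}), the jump of $X$ on $(c,\infty)$ is
\[\mat10{W_+-W_-}1-2\pi i\,e^{-Lu}\binom{\Ai}{e^{Lu-i\pi\theta}/(\pi M)}\Big(-\frac{e^{Lu+i\pi\theta}}{\pi M},\ \ \Ai\Big),\]
and on $(-\infty,c)$ only the first term is present. We have $W_+-W_-=-2i\,e^{Lu}/(\pi M^2)$ and $\Ai=M\sin\pi\theta$. So the lower left entry cancels on $(c,\infty)$, and the jump of $X$ on the real line is $\omega^{\sigma_3/2}J\,\omega^{-\sigma_3/2}$, where
\[J=\mat{e^{2\pi i\theta}}{-2i\,e^{-\zeta}\sin^2\pi\theta}0{e^{-2\pi i\theta}}\quad(\zeta>0),\qquad
J=\mat10{-2i\,e^{\zeta}}1\quad(\zeta<0).\]
The off-diagonal entries of $J$ are already small away from $c$. The diagonal ones are the jump of $\alpha^{\sigma_3}$, where
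\[\alpha(z)=\exp\int_c^\infty\frac{\theta(w)}{w-z}\,dw=(c-z)^{-\theta(z)}\,e^{\eta(z)}.\]
The second equality defines $\eta$ near $c$.

The zeros of $M^2$ are the zeros of $\Ai$ rotated by $\pm2\pi/3$, so they lie in $|\im z|>2$. In the half-strip $\re z\ge c_0-1$, $|\im z|\le1$, the function $\theta$ is therefore analytic. It decreases rapidly there, and $M'/M=O(1+|z|^{1/2})$. Hence $\eta$ is analytic and bounded for $|z-c|\le1/2$, uniformly in $c$. Two integrations by parts give
\begin{equation}\eta'(c)=\theta'(c)-\int_0^\infty\theta''(c+t)\log t\,dt.\label{eta}\end{equation}

Near $c$ we use confluent hypergeometric functions with a variable parameter, as is done for the generalized sine kernel in \cite{KKMST}. Write $\Phi_\nu(\zeta)={}_1F_1(\nu;1;\zeta)$, and let $U_\nu(\zeta)=U(\nu,1,\zeta)$ be Tricomi's function. The latter has at most a logarithmic singularity at $0$, and equals $\zeta^{-\nu}(1+O(\zeta^{-1}))$ at infinity, uniformly for $|\arg\zeta|\le\pi$ and bounded $\nu$. Define the row vector
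\[r_\nu(\zeta)=\Big(e^{\pm i\pi\nu}\,U_\nu(\zeta),\ \ -\frac{\pi}{\Gamma(\nu)^2}\,U_{1-\nu}(-\zeta)\Big)\qquad(\pm\im\zeta>0).\]
The connection formula \cite[13.2.41]{DLMF} says that
\begin{equation}r_\nu(\zeta)\binom{\sin\pi\nu}{e^{\zeta\pm i\pi\nu}}=\frac{\pi}{\Gamma(\nu)}\,\Phi_\nu(\zeta).\label{conn}\end{equation}
The right side is entire. The second entry of $r_\nu$ has no jump on $\zeta<0$, and the first is multiplied by $e^{2\pi i\nu}$ across $\zeta>0$. Equating the two boundary values of (\ref{conn}) gives the jumps of the remaining entries, and shows that $r_{\nu,+}=r_{\nu,-}J$ whenever $\nu\equiv\theta$ mod $1$. (For integer $\nu$ this follows by continuity.) Let $\Psi$ be the matrix with rows
\[r_\theta\qquad{\rm and}\qquad-\pi^{-1}\,\Gamma(1+\theta)^2\,r_{1+\theta}.\]
It has jump $J$ and equals $(I+O(\zeta^{-1}))(-\zeta)^{-\theta\sigma_3}$ at infinity. By Liouville's theorem $\det\Psi=1$.

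We now take $\theta=\theta(z)$ in $\Psi$, set $d(z)=L^{\theta(z)}e^{\eta(z)}\omega(z)^{1/2}$, and define
\[S=d(c)^{-\sigma_3}\,X\,Z^{-1}\,d(c)^{\sigma_3},\qquad
Z=\begin{cases}d^{\sigma_3}\,\Psi\,\omega^{-\sigma_3/2},&|z-c|<1/\log L,\\ \alpha^{\sigma_3},&|z-c|>1/\log L.\end{cases}\]
In the disc $S$ has no jump and grows at most like a power of $\log|z-c|$, so it is analytic there. The radius was chosen so that $(d/d(c))^{\pm1}$ is bounded on the disc. Therefore the jump of $S$ on the circle is
\[(d/d(c))^{\sigma_3}\,\big(I+O(\zeta^{-1})\big)\,(d/d(c))^{-\sigma_3}=I+O(L^{-1}\log L).\]
On the two real rays the jump is unipotent, with off-diagonal entries
\[-2\pi i\,\Ai^2\,e^{-Lu}\,\alpha_+\alpha_-\,d(c)^{-2}\qquad{\rm and}\qquad-\frac{2i}{\pi M^2}\,e^{Lu}\,\alpha^{-2}\,d(c)^2.\]
There $\alpha^{\pm1}$ is bounded by a power of $\log L$, and $M^{-2}=O(1+|u|^{1/2})$. Also $(d(c)^2e^{Lc})^{\pm1}\le\exp(C\log^{3/2}L)$. So both entries are $O(e^{-L|u-c|/2})$. We rescale the disc to unit size, apply the small norm theorem, and find
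\[S(c)=I+O(L^{-1}\log L),\qquad S'(c)=O(L^{-1}\log^2L).\]

By (\ref{B2}) and (\ref{X}), for $u>c$,
\[Q=\pi^{-1/2}\,e^{Lc/2}\,X_+\,\omega^{\sigma_3/2}\binom{\sin\pi\theta}{e^{\zeta+i\pi\theta}}.\]
Using (\ref{conn}) with $\nu=\theta$ and $\nu=1+\theta$ we see that in the disc
\[Q=e^{Lc/2}\,d(c)^{\sigma_3}\,S\,q,\qquad
q=\pi^{-1/2}\,(d/d(c))^{\sigma_3}\binom{\pi\,\Phi_\theta(\zeta)/\Gamma(\theta)}{\Gamma(1+\theta)\,\Phi_{1+\theta}(\zeta)}.\]
The vector $q(c)$ is bounded and $q_1(c)\,q_2(c)=\theta(c)$. So (\ref{R}) gives
\[R(c,c)=\theta(c)\,\big(\log(q_2/q_1)\big)'(c)+O(L^{-1}\log^2L).\]
Since $\Phi_\nu(\zeta)=1+\nu\zeta+\cdots$, the main term is the value at $c$ of
\[L\theta-2\theta\theta'\log L+\theta'\Big(2\theta\,\frac{\Gamma'}{\Gamma}(1+\theta)-1\Big)-2\theta\,\eta'-2\theta\,\frac{M'}M.\]
We substitute (\ref{eta}) and the identity
\[\frac d{d\theta}\log G(1+\theta)=\frac12\log2\pi-\frac12-\theta+\theta\,\frac{\Gamma'}{\Gamma}(1+\theta).\]
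The outcome is
\begin{equation}\partial_c\log P_2=\partial_c\big(-\kappa_2L-\theta^2\log L+\log C_2\big)+O(L^{-1}\log^2L).\label{dc}\end{equation}

For $c\ge2\log L$ both $\log P_2$ and the expression in parentheses are $O(L^{-1})$, by (\ref{tail}) and the rapid decrease of $\theta$. As $c$ decreases from $2\log L$ to $c_0$, (\ref{dc}) bounds $\partial_c\log P_2$ for as long as $P_2>0$, so $P_2$ never vanishes. Integrating (\ref{dc}) proves Theorem 1.

\step{4. The Airy$_1$ process for $c\ge1$.}
Now all of $K$ depends on $c$, and we differentiate first with respect to $L$. From (\ref{B1}) and the formula for $W$ we see that $\partial_LB-uB$ is independent of $u$. Hence $\partial_LK(u,v)=B(u)\,\mu(v)$, which has rank one. If $Y=I+Y^{(1)}/z+\cdots$ at infinity, then ${\rm Tr}\,Y^{(1)}=0$ and
\begin{equation}\partial_L\log P_1=-\int_\gamma Q_2\,\mu\,du=-Y^{(1)}_{22}=Y^{(1)}_{11}.\label{dL}\end{equation}

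Introduce the upward oriented contours
\[\Sigma_-=\{\tfrac12+te^{\pm2\pi i/3}:t\ge0\},\qquad\Sigma_+=\{2+te^{\pm5\pi i/12}:t\ge0\}.\]
If $\sqrt u=x+iy$ then $\log|\rho|=x(x^2-3y^2-6c)/3$. So in the slit plane $|\rho|\ge1$ is possible only where $|\arg u|<\pi/3$ and $\re u\ge6c$. Therefore on and between $\Sigma_\pm$ we have $\sup|\rho|<1$, and $\rho$ decreases faster than exponentially, uniformly for $c\ge1$.

To the right of $\Sigma_-$,
\[W(u)=\frac1{2\pi i}\int_{\Sigma_-}\frac{\sqrt w\,e^{Lw}}{w-u}\,dw.\]
In (\ref{X}) we take $W$ to be this integral on both sides of $\Sigma_-$. Write $\lambda=2\sqrt u\,e^{Lu}$. Then $X$ has a lower unipotent jump with entry $\lambda/2$ on $\Sigma_-$, and on $\gamma$ it has jump
\[\mat{1+\rho}{-\rho/\lambda}{\rho\lambda}{1-\rho}=V_+\,(1-\rho)^{-\sigma_3}\,V_-,\]
where
\[V_+=\mat1{-\frac{\rho}{\lambda(1-\rho)}}01,\qquad V_-=\mat10{\frac{\rho\lambda}{1-\rho}}1.\]
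This time let
\[\alpha(u)=\exp\Big\{\frac1{2\pi i}\int_\gamma\frac{\ell(w)}{w-u}\,dw\Big\},\]
so that $\alpha_+=\alpha_-(1-\rho)$. The function $a$, equal to $\alpha$ on the left of $\gamma$ and to $(1-\rho)\,\alpha$ on the right, is entire.

As in the proof of Szeg\H o's theorem in \cite{D2}, we define $S$ to be $XV_+\alpha^{\sigma_3}$ between $\gamma$ and $\Sigma_+$, to be $XV_-^{-1}\alpha^{\sigma_3}$ between $\Sigma_-$ and $\gamma$, and to be $X\alpha^{\sigma_3}$ elsewhere. It has no jump on $\gamma$. Its jump on $\Sigma_+$ is upper unipotent with entry $w_+e^{-Lu}$, and on $\Sigma_-$ lower unipotent with entry $w_-e^{Lu}$, where
\begin{equation}w_+=-\frac{\rho\,(1-\rho)}{2\sqrt u\;a^2},\qquad w_-=\sqrt u\;\frac{1+\rho}{1-\rho}\;a^2.\label{w}\end{equation}
Changing the sign of $\sqrt u$ replaces $\rho$ by $1/\rho$ and leaves $w_-$ unchanged. Thus the two contributions on $\Sigma_-$ have combined so that the branch cut disappears. This is what will let us reach negative $c$.

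The jumps of $e^{L\sigma_3/2}\,S\,e^{-L\sigma_3/2}$ are $I+O(e^{-L/2})$, uniformly for $c\ge1$. On $\gamma$ we have $Q=X_-(1,\lambda)^t=S\,(\alpha_+^{-1},\ \alpha_-\lambda)^t$. So (\ref{R}) and the small norm theorem give
\[R(u,u)=\frac1{2\pi i}\,\frac{\rho}{1-\rho}\,\Big(L+\frac1{2u}+(\log\alpha_+\alpha_-)'\Big)+O\big(e^{-L/2}\,|u|^{1/2}\,|\rho|\big).\]
Now $\partial_c\log P_1=\int_\gamma2\sqrt u\,R(u,u)\,du$ and $\partial_c\ell=2\sqrt u\,\rho/(1-\rho)$. By Fourier inversion $(\log\alpha_+\alpha_-)'=\int_{\mathbb R}|t|\,\hat\ell(t)\,e^{-tu}dt$. Integrating with respect to the level from $c$ to $\infty$ we get
\[\log P_1=L\,\hat\ell(0)+\int_0^\infty\hat\ell(-t)\,\Big(\frac12+t\,\hat\ell(t)\Big)\,dt+O(e^{-L/2}).\]

To complete the proof of (\ref{C1}) we show that $-\hat\ell(0)$ equals (\ref{k1}). In the variable $z=\sqrt u$ deform $\gamma$ to the segment with endpoints $\pm iy_{n+1/2}$, together with the rays leaving these points in the directions $\pm\pi/4$. We have $|\rho|<1$ in the interior of the region crossed, and the singularities of $\ell$ on the segment are logarithmic. On the rays $\log|\rho|\le-\frac23\,\re z\,(\im z)^2$, so they contribute $O(1/y_{n+1/2})$. At $z=\pm iy_s$ we have $\rho=e^{\mp2\pi is}$ and $\im\ell=\pm\pi(\frac12-\{s\})$, where the braces denote fractional part. Hence
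\[-\hat\ell(0)=\lim_{n\to\infty}\int_0^{n+1/2}\big(\tfrac12-\{s\}\big)\,d(y_s^2)
=\lim_{n\to\infty}\Big(\int_0^{n+1/2}y_s^2\,ds-\sum_{k=1}^ny_k^2\Big).\]
Since $2\pi\,ds=(y^2+2c)\,dy$, this is $\kappa_1(c)$.

We also need an exact formula. The jump conditions for the first row of $S$ are equivalent to
\[S_{12}(u)=\frac1{2\pi i}\int_{\Sigma_+}\frac{S_{11}(v)\,w_+(v)\,e^{-Lv}}{v-u}\,dv,\qquad
S_{11}(v)=1-\frac1{2\pi i}\int_{\Sigma_-}\frac{S_{12}(u)\,w_-(u)\,e^{Lu}}{v-u}\,du.\]
For large $L$ we solve these by iteration, writing $(v-u)^{-1}=\int_0^\infty e^{-t(v-u)}dt$ and
\[h_\pm(t)=\frac1{2\pi i}\int_{\Sigma_\pm}w_\pm(u)\,e^{\mp tu}\,du.\]
Since $\alpha=1+\kappa_1/u+\cdots$, the coefficient of $1/u$ in $S_{11}$ is $Y^{(1)}_{11}+\kappa_1$. So (\ref{dL}) becomes
\begin{equation}\partial_L\log P_1=-\kappa_1+\sum_{n\ge1}(-1)^n\int\prod_{i=1}^nh_-(L+t_{2i-2}+t_{2i-1})\,h_+(L+t_{2i-1}+t_{2i})\,dt,\label{ser}\end{equation}
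where $t_0=t_{2n}=0$ and $t_1,\ldots,t_{2n-1}$ are integrated over $(0,\infty)$. This is an identity of Borodin--Okounkov type \cite{BO}, in differentiated form.

\step{5. Continuation to all levels.}
Fix $c_0<1$. We claim that $h_\pm(t)$ continue analytically in $c$ from $[1,2]$ to $[c_0,2]$. We claim also that if $c\in[c_0,2]$ and $-y_1^2<p<p'<6c$, then
\begin{equation}|h_-(t)|\le Ce^{pt},\qquad|h_+(t)|\le Ce^{-p't}\qquad(t\ge1),\label{h}\end{equation}
uniformly in a complex neighborhood of $c$.

Granting this, we finish as follows. In (\ref{ser}) each variable of integration occurs in one factor $h_-$ and one factor $h_+$, so the $n$th term is at most $(C^2e^{-(p'-p)L})^n\,(p'-p)^{1-2n}$. By compactness, for all large $L$ the series is analytic in a neighborhood of $[c_0,2]$ which does not depend on $L$. We know that $\kappa_1$ and $\partial_L\log P_1$ are real-analytic in $c$. Therefore (\ref{ser}) holds on all of $[c_0,2]$, and
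\[\partial_L\log P_1=-\kappa_1(c)+O(e^{-(p'-p)L}).\]
Integrating to $L=\infty$ shows that $\log P_1+\kappa_1L$ converges at this rate to a real-analytic limit $\log C_1(c)$. Since $6c+y_1^2=6\pi/y_1$, this is Theorem 2.

To prove the claim we locate the zeros of $1-\rho$. They are the zeros in the slit plane of the entire function
\begin{equation}\frac{\rho^{1/2}-\rho^{-1/2}}{\sqrt u}=\frac{u-6c}3\prod_{k\ge1}\Big(1+\frac{u(u-6c)^2}{36\pi^2k^2}\Big).\label{prod}\end{equation}
Put $u_0=6c$. The $k$th cubic factor is increasing for $u\le\min(0,6c)$ and has there the simple root $-y_k^2$. Call its other roots $u_k$ and $u_{-k}$. If they are real then they are negative, so they lie in $(6c,0)$. Otherwise their real part is $6c+y_k^2/2$, because the three roots have sum $12c$. So for every real $c$ the two families of zeros are separated:
\begin{equation}\cdots<-y_2^2<-y_1^2<6c\le\re u_k\qquad(k\in\mathbb Z).\label{sep}\end{equation}
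The roots $u_{\pm k}$ may collide, but $(u-u_k)(u-u_{-k})$ is analytic in $c$ because $y_k$ is. For $c\ge1$ the $u_k$ are simple, and they are the zeros of $a$. For bounded $c$ and large $k$,
\[u_{\pm k}=(6\pi k)^{2/3}e^{\pm i\pi/3}+4c+O(k^{-2/3}).\]

Consecutive imaginary parts differ by an amount of order $k^{-1/3}$, which is larger than the error term. So take $n$ large and $T=\frac{\sqrt3}2\,(6\pi(n+\frac12))^{2/3}$. Then for all $c\in[c_0,2]$ the $u_k$ with $|k|\le n$ lie in the half-strip $|\im u|<T$, $\re u<2T$. The others have $|\im u|>T$ and lie to the right of $\Sigma_+$. Let $\gamma'$ and $\Sigma_+'$ be obtained from $\gamma$ and $\Sigma_+$ by replacing the part inside the half-strip with the detour to the right along its boundary. These contours do not depend on $c$, they avoid the negative axis, and $\rho\ne1$ on them.

We continue $a$ first. For $c\in[1,2]$, moving $\gamma$ to $\gamma'$ gives
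\[\frac{a'(u)}{a(u)}=\sum_{|k|\le n}\frac1{u-u_k}+\frac1{2\pi i}\int_{\gamma'}\frac{\ell'(w)}{w-u}\,dw,\qquad
\frac1{2\pi i}\int_{\gamma'}\ell'(w)\,dw=2n+1,\]
where $\ell'=-\rho'/(1-\rho)$. The first formula holds for $u$ to the left of $\gamma'$. To the right one adds $\ell'(u)$. Its right side is analytic in $c$ near $[c_0,2]$, and the second formula persists there by analyticity. So the right side is meromorphic in $u$, with simple poles at the $u_k$ whose residues are their multiplicities, and it is $O(u^{-2})$ at infinity in the sector $|\arg u|\ge3\pi/8$. We integrate it from $-\infty$ and exponentiate. This continues $a$ as an entire function of $u$, analytic in $c$, whose zeros are exactly the $u_k$ and which tends to $1$ in that sector.

By (\ref{w}) and (\ref{prod}), $w_-$ is then meromorphic in the whole plane, with poles only at the points $-y_k^2$. It is $O(|u|^{1/2})$ at infinity in the directions $\pm2\pi/3$. So the integral defining $h_-$ is analytic in $c$, and we may translate $\Sigma_-$ until its vertex is at $p$. This gives the first bound in (\ref{h}).

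For $h_+$ we take $c\in[1,2]$ and move $\Sigma_+$ to $\Sigma_+'$, picking up the residues at the $u_k$ with $|k|\le n$. These do not change if $\rho(1-\rho)$ is replaced by $(\rho^{-1}-\rho)/2$, since the difference is divisible by $(1-\rho)^2$. Hence
\[h_+(t)=\frac1{2\pi i}\int_{\Sigma_+'}w_+(u)\,e^{-tu}\,du+\frac1{2\pi i}\oint\frac{\rho^{-1}-\rho}{4\sqrt u}\;\frac{e^{-tu}}{a(u)^2}\,du,\]
where the loop encloses these $u_k$ and no others. The function $(\rho^{-1}-\rho)/\sqrt u$ is entire in $u$. So the loop may cross the negative axis, and both terms are analytic in $c$ near $[c_0,2]$. On $\Sigma_+'$ we have $\re u\ge T/4>6c$, and by (\ref{sep}) the loop can be taken in $\re u>p'$. This gives the second bound in (\ref{h}) and completes the proof.

\end{document}
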